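\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}
\begin{document}

\title{Comment on solar neutrino-induced neutrons in DAMA/LIBRA:\\ an upper limit independent of nuclear structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an upper limit on neutron production by solar neutrinos that holds, in the allowed approximation, for arbitrary nuclear wave functions. With published transport efficiencies, the cross section needed to explain the DAMA/LIBRA modulation exceeds this limit by a factor of about 1700 for lead, and by more than seven orders of magnitude for concrete. The rate is still 14 times too small if every neutron made in the shield, or reaching it from an unlimited amount of rock, is counted as signal. No revision of the nuclear-structure calculations can therefore supply the required rate.
\end{abstract}

\maketitle

In \cite{davis}, the DAMA/LIBRA modulation is attributed to a sum of muon-induced neutrons and neutrons induced by $^{8}$B solar neutrinos (solar NINs). The latter serve to advance the maximum by about 30 days. Their fitted amplitude is 0.039 counts per day per kg per keVee (cpd/kg/keV). Since the solar flux varies by $\pm3.34$\%, this calls for a mean of 45 single-hit events per day in the 2--6 keVee window of each 9.7 kg module, or $R_\nu\simeq1130$ per day in the 25-module array. (The 11.5 per module quoted in \cite{barbeau} omits the 4 keVee width. The two amplitudes fitted in \cite{davis} combine to 0.009, which corresponds to the observed 0.010 cpd/kg/keV \cite{dama21} only if they are per keVee.)

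In this Comment we bound the solar NIN rate from above. The muon component is already known to be far too small \cite{klinger}, and other NaI[Tl] experiments do not confirm the modulation \cite{review}. The existing NIN results, however, rest on assumed cross sections. Barbeau, Collar, Efremenko and Scholberg \cite{barbeau} combined calculated values for $^{208}$Pb \cite{engel} with transport simulations. They found a shortfall of more than six orders of magnitude, with the reservation that the cross sections were unmeasured. The DAMA collaboration \cite{norole} limited the effect to $2\times10^{-4}$ of the observed amplitude, adopting the production estimate of \cite{davis}. The only structure-independent limit known to us is the total singles rate of about 1 cpd/kg/keV, which has been used against weakly modulated backgrounds \cite{norole,klinger}.

We proceed in three steps. First, we bound the total weak transition strength of any nucleus. Sum rules are a standard tool for lead \cite{fuller,kolbe}, but there they are supplemented by data or a model of the strength distribution, and here they are not. Second, we place all of that strength at the neutron threshold, which bounds the yield of every material present. Third, we bound the number of neutrons that can arrive from the rock, without a simulation.

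In the allowed approximation, the neutral- and charged-current cross sections of an unpolarized nucleus $(Z,N)$ at neutrino energy $E$ are \cite{fuller,kolbe}
\begin{align}
\sigma_N&=\sigma_0\sum_f (E-\omega_f)^2B_0^f, \label{nc}\\
\sigma_C&=\sigma_0\sum_f p\,\varepsilon F\,\big(B_F^f/g_A^2+B_{GT}^f\big). \label{cc}
\end{align}
Here $\sigma_0=g_A^2G_F^2/\pi=2.75\times10^{-44}$ cm$^2$/MeV$^2$ for $g_A=1.276$, and we have raised $|V_{ud}|$ to 1. The energy $\omega_f$ is measured from the mass of the initial atom. The electron has energy $\varepsilon=E-\omega_f+m_e$, momentum $p$ and Fermi function $F$. The strengths $B_0$, $B_F$ and $B_{GT}$ are the squared matrix elements of $\frac12\sum_i\bm\sigma_i\tau^3_i$, $\sum_it_i$ and $\sum_i\bm\sigma_it_i$, where $t_i$ turns a neutron into a proton. For any initial state of the $A$ nucleons,
\begin{align}
\sum_fB_0^f&\le \tfrac14A(A+4), \label{s0}\\
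\sum_f\big(B_F^f+B_{GT}^f\big)&\le 2N(Z+2). \label{s1}
\end{align}

To prove (\ref{s0}), use closure to write the sum as
\[
\tfrac34A+\tfrac14\sum_i\Big\langle\sum_{j\ne i}\tau_i^3\tau_j^3\,\bm\sigma_i\cdot\bm\sigma_j\Big\rangle .
\]
Fix $i$ and take a basis in which every $\tau^3$ is diagonal. The inner sum then splits into $n_+$ terms with a plus sign and $n_-$ with a minus sign, where $n_++n_-=A-1$. For a group of $n$ other nucleons with total spin $s\le n/2$, the operator $\bm\sigma_i\cdot\sum_j\bm\sigma_j$ has eigenvalues $2s$ and $-2(s+1)$, so it lies between $-(n+2)$ and $n$. (This is Anderson's argument for antiferromagnets \cite{anderson}.) The inner sum is thus at most $n_++n_-+2=A+1$, which gives (\ref{s0}).

To prove (\ref{s1}), write the sum as
\[
\sum_{i,j}\big\langle t_i^\dagger t_j\,(1+\bm\sigma_i\cdot\bm\sigma_j)\big\rangle .
\]
The terms with $i=j$ give $4N$. The two terms belonging to a pair $i<j$ add up to $2\Pi_{ij}P_{ij}$, where $\Pi_{ij}$ projects on neutron--proton pairs and $P_{ij}$ exchanges both spin and isospin. These operators commute and $P_{ij}\le1$. Since $\sum_{i<j}\Pi_{ij}=NZ$, the pairs give at most $2NZ$, which proves (\ref{s1}). Equality holds in Wigner's fully symmetric supermultiplet \cite{wigner}, so (\ref{s1}) cannot be lowered without further information on the state.

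Neutron emission requires $\omega_f\ge w_N$ in (\ref{nc}), where $w_N$ is the neutron separation energy. In (\ref{cc}) it requires $\omega_f\ge w_C=M(Z+1,A-1)+m_n-M(Z,A)$. These depend only on measured atomic masses \cite{ame}. We disregard channels in which an $\alpha$ particle or fission fragment must also tunnel out of lead. The Fermi function is
\[
F=2(1+\gamma)(2pR)^{2\gamma-2}e^{\pi y}\frac{|\Gamma(\gamma+iy)|^2}{\Gamma(2\gamma+1)^2},
\]
with $\zeta=\alpha(Z+1)$, $\gamma=(1-\zeta^2)^{1/2}$, $y=\zeta\varepsilon/p$ and $R=1.2A^{1/3}$ fm. Rademacher's inequality \cite{rademacher} states that $|\Gamma(z+c)|\le|z|^c|\Gamma(z)|$ for ${\rm Re}\,z=\frac12$ and $0\le c\le1$. Together with $|\Gamma(\frac12+iy)|^2=\pi/\cosh\pi y$, it gives
\[
e^{\pi y}|\Gamma(\gamma+iy)|^2\le2\pi\big(\tfrac14+y^2\big)^{\gamma-1/2}.
\]
Using $p\le\varepsilon$, we obtain $p\varepsilon F\le\kappa\,\varepsilon^{2\gamma}$, where
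\begin{equation}
\kappa=\frac{4\pi(1+\gamma)\big(\frac14+\zeta^2\big)^{\gamma-1/2}(2R)^{2\gamma-2}}{\Gamma(2\gamma+1)^2}.
\end{equation}
For lead, $2\gamma=1.591$ and $\kappa<28.5$ in MeV units. For lighter targets we use the weaker form $p\varepsilon F\le\kappa\,m_e^{2\gamma-2}\varepsilon^2$. Its coefficient is below 4.6 up to copper, and below 9.7 for iodine.

We take a $^8$B flux $\Phi=5.7\times10^6$ cm$^{-2}$s$^{-1}$ and a $\nu_e$ survival probability $P_{ee}=0.4$, both above the measured values \cite{sno}. For the spectrum we take $\lambda(E)=60E^2(W-E)^3/W^6$ with $W=16$ MeV. Its ratio to the standard fit, proportional to $E^2(15.1\,{\rm MeV}-E)^{2.75}$ \cite{raffelt}, crosses unity once and from below. It therefore overestimates the average of any increasing function of $E$. With $x=1-w/W$, its moments above a threshold $w$ are
\begin{align}
I_n(w)&=\int_w^W(E-w)^n\lambda(E)\,dE \nonumber\\
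&=\frac{360\,W^nx^{n+4}}{(n+1)(n+2)(n+3)(n+4)} \nonumber\\
&\quad\times\Big[1-\frac{8x}{n+5}+\frac{20x^2}{(n+5)(n+6)}\Big].
\end{align}
The weights $(E-\omega_f)^2$ and $\varepsilon^{2\gamma}$ are largest at threshold, and $g_A>1$. By (\ref{s0}) and (\ref{s1}), the rate of neutron-emitting reactions per unit mass is therefore at most
\begin{align}
Y=\frac{N_A\Phi\sigma_0}{A}\Big[&\tfrac14A(A+4)\,I_2(w_N) \nonumber\\
&+2P_{ee}N(Z+2)\,\kappa\, I_{2\gamma}(w_C-m_e)\Big], \label{yield}
\end{align}
where $N_A\Phi\sigma_0=8.16\times10^{-3}$ per tonne per day per MeV$^2$. No assumption has been made about excitation spectra, branching ratios or correlations in the ground state.

Table~\ref{tab} evaluates (\ref{yield}). For $^{208}$Pb, for example, $I_2=3.08$ MeV$^2$ and $\kappa I_{2\gamma}=15.8$ MeV$^2$, so that $Y=1.33+5.26$. Per tonne and per day, the limits are 5.3 for natural lead and 0.25 for copper. With the Gran Sasso compositions of \cite{wulandari}, they are $3.7\times10^{-3}$ for rock and $2.7\times10^{-3}$ for concrete. These last two are small because $^{12}$C, $^{16}$O, $^{24}$Mg, $^{28}$Si and $^{40}$Ca all have thresholds above 15.6 MeV.

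\begin{table}
\caption{\label{tab}Thresholds in MeV, and the limit $Y$ of Eq.~(\ref{yield}) in reactions per day per tonne of the isotope. Mass fractions refer to the natural element, and a dash marks a closed channel. Unlisted isotopes add less than $2\times10^{-4}$ per day to a tonne of rock or concrete, and are included in the totals in the text.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Isotope & Mass fraction (\%) & $w_N$ & $w_C$ & $Y$\\ \hline
$^{13}$C & 1.2 & 4.95 & -- & 0.37\\
$^{17}$O & 0.040 & 4.14 & -- & 0.63\\
$^{18}$O & 0.23 & 8.05 & 10.81 & 0.15\\
$^{25}$Mg & 10.3 & 7.33 & -- & 0.19\\
$^{29}$Si & 4.8 & 8.47 & -- & 0.10\\
$^{41}$K & 7.1 & 10.10 & 8.78 & 0.62\\
$^{43}$Ca & 0.145 & 7.93 & 14.36 & 0.21\\
$^{44}$Ca & 2.3 & 11.13 & 13.35 & 0.018\\
$^{48}$Ca & 0.22 & 9.95 & 7.96 & 1.18\\
$^{63}$Cu & 68.5 & 10.86 & 12.48 & 0.050\\
$^{65}$Cu & 31.5 & 9.91 & 9.33 & 0.67\\
$^{127}$I & 100 & 9.14 & 7.91 & 6.4\\
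$^{204}$Pb & 1.4 & 8.39 & 11.66 & 1.66\\
$^{206}$Pb & 24.0 & 8.09 & 10.79 & 3.13\\
$^{207}$Pb & 22.1 & 6.74 & 10.50 & 4.87\\
$^{208}$Pb & 52.6 & 7.37 & 9.77 & 6.59\\
\end{tabular}
\end{ruledtabular}
\end{table}

For the transport we use the geometry of \cite{barbeau}, with the rock extended to infinity. The concrete and rock volumes given there correspond to a concrete housing whose outer face is a cube of side 5.3 m and area $a=170$ m$^2$. The signal proposed in \cite{davis} consists of nuclear recoils, so we follow neutrons down to 1 keV and do not count capture or activation. Each reaction then gives at most one event, since a neutron above 1 keV would have to travel more than 200 m to outlast the 500 $\mu$s for which the trigger is blocked \cite{nimdama}.

Inside the cube we count every reaction as an accepted event. The 11.1 t of lead give at most 59 per day. For copper we allow 10 t, more than fits inside the lead, which gives 2.5. The crystals give 1.3, the 285 t of concrete 0.8, and the moderator and cadmium foil less than 0.5.

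Outside the cube we apply Fano's theorem \cite{fano}. Let the rock have a fixed composition and an arbitrary density $\rho(\bm r)$, which may vanish in caverns. The angular flux $\psi$ obeys
\[
\bm\Omega\cdot\nabla\psi=\rho(\bm r)\,\big[\,q-\mu\psi+\mathcal{K}\psi\,\big],
\]
where the source $q$, attenuation coefficient $\mu$ and scattering operator $\mathcal K$ are per unit mass and independent of position. The source is isotropic in the allowed approximation, once the outgoing lepton is integrated over. The uniform, isotropic flux of an infinite medium makes the bracket vanish, so it solves the equation for every $\rho$. Its scalar value above 1 keV is at most $Y\ell$, where $\ell$ is the mean path length, in g/cm$^2$, traveled above that energy. (We neglect neutron multiplication, which is confined to rare isotopes.) To count first entries we make the cube a perfect absorber, which only removes neutron histories. At most $Y\ell a/4$ neutrons per day therefore reach it.

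To bound $\ell$, credit each collision with its gain in lethargy $\ln(E_{\rm in}/E_{\rm out})$, capped at 1, and each absorption with 1. A NIN starts below 12 MeV, so it collects at most $\ln(12000)+1=10.4$ before leaving the range. We adopt 0.05 b per atom as a lower limit on the product of cross section and mean credit. The least favorable energy is the 2.35 MeV window of oxygen, where carbon alone (one atom in five, 1.6 b, mean gain 0.16) provides about this much. With $3.06\times10^{22}$ atoms per gram, $\ell\le6800$ g/cm$^2$. The whole mountain is then equivalent to at most $\ell a/4=2900$ t of rock, and delivers fewer than 11 neutrons per day. The adopted slowing-down power would have to be a hundred times too large for the rock to supply $R_\nu$.

Adding these contributions, we find
\begin{equation}
R_{\rm NIN}<80\ {\rm per\ day}<R_\nu/14 , \label{main}
\end{equation}
with no nuclear model and no simulated efficiency. The corresponding amplitude is $A_\nu<2.8\times10^{-3}$ cpd/kg/keV. In a total amplitude $A_{\rm obs}=0.010$ cpd/kg/keV, it moves the phase away from that of the muons by an angle $\delta$, where
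\[
|\sin\delta|=(A_\nu/A_{\rm obs})\,|\sin(\phi_\mu-\phi_\nu)| .
\]
For the maxima used in \cite{davis}, on days 179 and 3, the shift is under 2 days. For any muon phase it is under 17 days, against the 30 that are needed.

The margin is much larger with the efficiencies simulated in \cite{barbeau}, which assume a neutron evaporation spectrum. A fraction $4.6\times10^{-4}$ of the NINs from lead gives an accepted event in a given outer module. The lead can thus supply at most 0.027 events per module per day, about 1700 times fewer than required. This is $7\times10^{-4}$ cpd/kg/keV, three orders of magnitude below the limit set by the total singles rate, and its modulation is at most 0.24\% of that observed. For copper, where a similar cross section would be required \cite{barbeau}, our limit per atom is another 70 times lower.

For the concrete and rock on which \cite{davis} mainly relies, our limits lie below the values previously assumed. The limit per atom of concrete is less than a third of the calculated value for lead. The seven orders of magnitude quoted for concrete in \cite{barbeau} therefore become a lower bound on the shortfall. The limit for either material is at most 0.010 neutrons per m$^3$ per day, nine times below the estimate adopted in \cite{norole}. The bound given there for the surroundings is proportional to this number. It improves from $2\times10^{-4}$ to about $2\times10^{-5}$ of the observed amplitude, and no longer depends on an assumed cross section.

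For lead, our limit is 6000 times the 0.85 per kilotonne per day calculated in \cite{barbeau}, which remains the better guide to the actual rate. Much of the difference comes from allowing all nucleons to respond coherently. If the ground state is any Slater determinant, the inelastic strength of a one-body operator $\sum_io_i$ is at most $\sum_h\langle h|o^\dagger o|h\rangle$, summed over occupied orbitals. One may then replace $A(A+4)/4$ in (\ref{yield}) by $3A/4$, and $2N(Z+2)$ by $N(3+g_A^{-2})$. The lead limit falls by a factor of 50, to $5\times10^{-5}$ of the observed amplitude, with the final states still arbitrary.

Our limits assume Standard Model couplings and the allowed approximation. They do not cover forbidden operators or two-body currents, although the former offer little additional strength. For one-body operators $h_i$ with any position dependence, the Schwarz inequality gives $\|\sum_ih_i\Psi\|^2\le n\sum_i\|h_i\Psi\|^2$. Here $n=A$ for neutral currents and $n=Z+1$ for charged currents, since the struck nucleon must be one of the final protons. At fixed lepton energy, and with the vector couplings included, this gives $\frac14A^2(3+g_A^{-2})$ and $N(Z+1)(3+g_A^{-2})$ in place of (\ref{s0}) and (\ref{s1}). For lead these are larger by factors of only 3.6 and 1.8.

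The NIN cross section on lead has now been studied with stopped-pion neutrinos, with a result $0.29^{+0.17}_{-0.16}$ times the prediction \cite{coherent}. That measurement is dominated by higher excitations than solar neutrinos can reach, and its authors note that it could have missed soft neutrons. Such neutrons would come from the near-threshold states that matter for DAMA/LIBRA. Equation~(\ref{main}) already assigns those states the largest allowed strength that any nucleus can have.

\begin{thebibliography}{99}
\bibitem{davis} J.H. Davis, Phys. Rev. Lett. {\bf 113}, 081302 (2014).
\bibitem{barbeau} P.S. Barbeau, J.I. Collar, Yu. Efremenko and K. Scholberg, Phys. Rev. Lett. {\bf 113}, 229001 (2014).
\bibitem{dama21} R. Bernabei {\it et al.}, Nucl. Phys. At. Energy {\bf 22}, 329 (2021).
\bibitem{klinger} J. Klinger and V.A. Kudryavtsev, Phys. Rev. Lett. {\bf 114}, 151301 (2015).
\bibitem{review} M. Martinez, R.H. Maruyama and M.L. Sarsa, arXiv:2607.24448.
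\bibitem{engel} J. Engel, G.C. McLaughlin and C. Volpe, Phys. Rev. D {\bf 67}, 013005 (2003).
\bibitem{norole} R. Bernabei {\it et al.}, Eur. Phys. J. C {\bf 74}, 3196 (2014).
\bibitem{fuller} G.M. Fuller, W.C. Haxton and G.C. McLaughlin, Phys. Rev. D {\bf 59}, 085005 (1999).
\bibitem{kolbe} E. Kolbe and K. Langanke, Phys. Rev. C {\bf 63}, 025802 (2001).
\bibitem{anderson} P.W. Anderson, Phys. Rev. {\bf 83}, 1260 (1951).
\bibitem{wigner} E. Wigner, Phys. Rev. {\bf 51}, 106 (1937).
\bibitem{ame} M. Wang {\it et al.}, Chin. Phys. C {\bf 45}, 030003 (2021).
\bibitem{rademacher} H. Rademacher, Math. Z. {\bf 72}, 192 (1959).
\bibitem{sno} B. Aharmim {\it et al.}, Phys. Rev. C {\bf 88}, 025501 (2013).
\bibitem{raffelt} G.G. Raffelt, {\it Stars as Laboratories for Fundamental Physics} (University of Chicago Press, 1996), Ch.~10.
\bibitem{wulandari} H. Wulandari, J. Jochum, W. Rau and F. von Feilitzsch, Astropart. Phys. {\bf 22}, 313 (2004).
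\bibitem{nimdama} R. Bernabei {\it et al.}, Nucl. Instrum. Meth. A {\bf 592}, 297 (2008).
\bibitem{fano} U. Fano, Radiat. Res. {\bf 1}, 237 (1954).
\bibitem{coherent} P. An {\it et al.} (COHERENT Collaboration), Phys. Rev. D {\bf 108}, 072001 (2023).
\end{thebibliography}

\end{document}
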